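\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\GL}{\mathrm{GL}(2,\mathbb{Z})}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Weil--Petersson lengths of modular geodesics]{Weil--Petersson lengths of modular geodesics and inequalities of Brock}
\author{Claude}
\date{Autonomous unpublished manuscript}

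\begin{abstract}
J.~Brock proved in 2003 that the Weil--Petersson translation length of a pseudo-Anosov map is comparable to the volume of its mapping torus and to its translation length in the pants graph. For the once-punctured torus we find the best constant in his lower bound for the volume, and both best constants in the comparison with the pants graph. We also show that the monodromy of the figure-eight knot gives the unique shortest closed Weil--Petersson geodesic in the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

The upper half-plane $\HH$ is the Teichm\"uller space of the once-punctured torus, and $\Gamma=\SL$ is its mapping class group. Besides the hyperbolic metric, $\HH$ therefore carries a second $\Gamma$-invariant metric, that of Weil and Petersson. It is negatively curved but not complete, and no closed formula for it is known. We write $d$ for its distance and $\delta$ for the length of the imaginary axis, which is finite.

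A hyperbolic matrix $A\in\Gamma$ determines a closed Weil--Petersson geodesic in $\Gamma\backslash\HH$, of length
$$
\ell(A)=\min_{z\in\HH}d(z,Az).
$$
It also determines a punctured torus bundle $M_A$ over the circle, which is a hyperbolic $3$-manifold. Finally, $A$ acts on the Farey graph, which is the pants graph of the punctured torus, with a stable translation length $\tau(A)$. By theorems of Brock \cite{B1,B2}, valid for every surface, the two quotients
\begin{equation}\label{quotients}
\frac{\vol(M_A)}{\ell(A)}\qquad\text{and}\qquad\frac{\ell(A)}{\tau(A)}
\end{equation}
lie between positive constants. Brock and Bromberg \cite{BB} gave explicit estimates of this kind, and they raised the question of the bottom of the length spectrum, the \emph{systole} of moduli space. We are concerned with the following problem.

\begin{problem}
Find the shortest closed Weil--Petersson geodesic in $\Gamma\backslash\HH$, and the best bounds for the quotients \eqref{quotients}.
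\end{problem}

Our first result settles the question of the systole.

\begin{thm}\label{thm-systole}
For every hyperbolic $A\in\Gamma$ we have
$$
\ell(A)\geq 2\,d(i,i+1).
$$
Equality holds if and only if $\pm A$ is conjugate to $\sm2111$, the monodromy of the figure-eight knot. The next smallest length is attained exactly when $|\tr A|=4$.
\end{thm}

Let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron. For the quotients \eqref{quotients} we prove

\begin{thm}\label{thm-bounds}
Let $A\in\Gamma$ be hyperbolic. Then
\begin{enumerate}
\item $\displaystyle\frac{\vol(M_A)}{\ell(A)}>\frac{v_8}{\delta}$;
\medskip
\item $\displaystyle d(i,i+2)\leq\frac{\ell(A)}{\tau(A)}<\delta$, with equality on the left if and only if $\pm A$ is conjugate to a power of $\sm5221$.
\end{enumerate}
\end{thm}

The lower bound in part (2) is attained. The other two bounds are optimal as well, as one sees from a family that was already considered in \cite{BB}.

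\begin{thm}\label{thm-limit}
Let $A_N=\sm1N01\sm10N1$. Then
$$
\lim_{N\to\infty}\frac{\vol(M_{A_N})}{\ell(A_N)}=\frac{v_8}{\delta}
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{\ell(A_N)}{\tau(A_N)}=\delta .
$$
\end{thm}

The number $\delta$ was estimated closely by Bridgeman and Bromberg \cite{BrB}. It is about $6.6$, so that $v_8/\delta$ is about $0.55$. In an appendix they give a numerical lower bound for the systole of $\Gamma\backslash\HH$, which improves the one in \cite{BB} but does not identify the shortest geodesic. Their argument starts from a point where the axis of $A$ crosses the imaginary axis, and so does ours. In \cite{BB} the symmetries of the Farey tessellation and the axis of the figure-eight monodromy are used to compare $d$ with the distance in the Farey graph; this is the closest precedent for part (2) of Theorem~\ref{thm-bounds}. The volume estimates in Futer's appendix to \cite{G} give part (1) with the volume $v_3=1.0149\ldots$ of the regular ideal tetrahedron in place of $v_8$. Like Futer, we bound the volume from below by evaluating Gu\'eritaud's volume functional on an explicit angle structure.

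Theorem~\ref{thm-systole} comes from a monotonicity property of $\ell$ in the partial quotients of a continued fraction. The same property gives the following.

\begin{coro}\label{coro-intro}
The lengths of the closed Weil--Petersson geodesics in $\Gamma\backslash\HH$ form a well-ordered set, and each length belongs to only finitely many geodesics.
\end{coro}

The well-ordering is part of a result of Brock and Minsky for general surfaces, announced in \cite{BB}. We include the corollary because its proof here takes only a few lines.

Of the four extreme values of the quotients \eqref{quotients}, we determine three. We do not determine the supremum of $\vol(M_A)/\ell(A)$. An explicit upper bound for it is proved in \cite{BB}, using work of Schlenker \cite{Sch}.

Section~\ref{prelim} recalls what we need about the metric, continued fractions and angle structures. Section~\ref{technical} contains the estimates for distances and for volumes of tetrahedra which give part (1) of Theorem~\ref{thm-bounds}. In Section~\ref{main} we compute the limit behind Theorem~\ref{thm-limit} and then prove the monotonicity property, Theorem~\ref{main-thm}. The remaining statements are deduced from it.

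\section{Preliminaries}\label{prelim}

The norm of a tangent vector to Teichm\"uller space is the least value of $(\int|\mu|^2dA)^{1/2}$ over the Beltrami differentials $\mu$ representing it, where $dA$ is the area element of the metric of curvature $-1$. The group $\GL$ acts on $\HH$ by Weil--Petersson isometries, a matrix of determinant $-1$ acting on $\bar z$ in place of $z$. We use the following facts.
\begin{enumerate}[(W1)]
\item Any two points of $\HH$ are joined by a unique shortest path, which is a smooth geodesic \cite{W2}.
\item A hyperbolic $A\in\Gamma$ leaves invariant a unique complete geodesic, its \emph{axis}, and translates it by $\ell(A)>0$ \cite{DW}.
\item The line element is $O((\Im z)^{-3/2}|dz|)$ as $\Im z\to\infty$ \cite{Ma}.
\item Let $\lambda$ be the hyperbolic length function of a simple closed curve and $t$ its Fenchel--Nielsen twist field. Then $\|\nabla\lambda\|=2\|t\|$ \cite{W1} and $\|\nabla\lambda\|^2\geq2\lambda/\pi$ \cite{R}. See also \cite{W3}.
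\end{enumerate}

Let $T(z)=z+1$ and $J(z)=1/\bar z$. For a sequence $a=(a_1,\ldots,a_n)$ of positive integers put
$$
A_a=T^{a_1}J\cdots T^{a_n}J=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}.
$$
The attracting fixed point of $A_a$ is the real quadratic irrationality with purely periodic continued fraction $[\overline{a_1,\ldots,a_n}]$, and the repelling one lies in $(-1,0)$. Up to sign, each hyperbolic element of $\Gamma$ is conjugate in $\GL$ to some $A_a$ with $n$ even, and $a$ is unique up to a cyclic shift. Neither the sign nor the conjugation affects $\ell$, $\tau$ or the volume. Indices of $a$ are read modulo $n$.

It is convenient to allow odd $n$ as well. By the uniqueness in (W2), $A_a$ then preserves the axis of $A_a^2$ and translates it by $\ell(A_a^2)/2$. In all cases we write $\ell(a)$ for the amount by which $A_a$ translates its axis, and $\tau(a)$ for $\tau(A_a)$. Repeating the sequence $k$ times multiplies both by $k$, and
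\begin{equation}\label{displacement}
\ell(a)\leq d(z,A_az)\qquad(z\in\HH),
\end{equation}
with equality on the axis. For a sequence with one entry we have
\begin{equation}\label{single}
\ell(N)=d(i,i+N).
\end{equation}
Indeed, $A_{(N)}^2$ is a symmetric matrix, so $z\mapsto-1/z$ conjugates it to its inverse. This map therefore reverses the axis and fixes a point of it, which must be $i$.

By a \emph{wall} we mean the fixed line of a reflection in $\GL$. The lines $\Re z\in\frac12\Z$ and the semicircles $|z-k|=1$, $k\in\Z$, are walls. The following is the classical folding argument for reflection groups.

\begin{lemma}\label{fold}
If $z$ and $z'$ lie strictly on opposite sides of the wall of a reflection $\rho$, then $d(z,\rho z')<d(z,z')$.
\end{lemma}

\begin{proof}
The geodesic from $z$ to $z'$ meets the wall at a point $p$. Reflecting the part after $p$ gives a path of length $d(z,z')$ from $z$ to $\rho z'$. If this path were shortest, it would be a smooth geodesic with the same initial segment and the same length as the original one. This would force $\rho z'=z'$.
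\end{proof}

The hyperbolic geodesic joining the fixed points of $A_a$ crosses a bi-infinite strip of Farey triangles (see \cite{Se}). We call the Farey edges that it crosses \emph{rungs}. The strip is a union of consecutive \emph{fans}. The $j$-th fan consists of $a_j$ triangles with a common vertex $p_j$, and it runs from the rung $\{p_{j-1},p_j\}$ to the rung $\{p_j,p_{j+1}\}$. These rungs between two fans are the \emph{hinges}. We have $A_ap_j=p_{j+n}$. The \emph{centre} of a Farey edge is its unique point in the orbit $\Gamma i$.

Geodesics in the Farey graph are well understood (see \cite{BHS}). We need them in the following form. A \emph{short block} of $a$ is either a single entry $a_j\geq2$, or a pair $(a_j,a_{j+1})$ with $a_j=1$.

\begin{lemma}\label{farey}
For some $k\geq1$, a cyclic shift of the $k$-fold repetition of $a$ can be cut into short blocks. If there are $m$ of them, then $\tau(a)=m/k$, and some vertex $p$ is joined to $A_a^kp$ by a path of $m$ Farey edges.
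\end{lemma}

\begin{proof}
Exactly one short block starts at each index. Passing from an index to the one that follows its block defines a map of $\Z/n\Z$ to itself, and a periodic point of this map gives the cutting.

The vertex $p_{j-1}$ is adjacent to $p_j$, and also to $p_{j+1}$ if $a_j=1$. So each block is traversed by one edge. This gives the path, and $\tau(a)\leq m/k$.

Conversely, continue the cutting periodically. For a block $(a_j)$ choose a rung of the $j$-th fan that is not a hinge, and for a block $(1,a_{j+1})$ choose the rung $\{p_j,p_{j+1}\}$. No two of the chosen rungs have a common vertex. Farey edges do not cross, so a path from $p$ to $A_a^{kq}p$ visits a vertex of each of at least $mq-2$ chosen rungs. Letting $q\to\infty$ gives $\tau(a)\geq m/k$.
\end{proof}

Now let $n$ be even. The bundle $M_{A_a}$ has an ideal triangulation with one tetrahedron for each rung modulo $A_a$. Attach a real number $w$ to each rung, invariantly under $A_a$. If $w'$ and $w''$ are the numbers on the two neighbouring rungs, give the tetrahedron of the rung the dihedral angles
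\begin{equation}\label{angles}
\begin{aligned}
&\frac{w+w'-w''}{2},\quad\frac{w-w'+w''}{2},\quad\pi-w&&\text{at a hinge},\\
&\frac{w'+w''}{2},\quad w-\frac{w'+w''}{2},\quad\pi-w&&\text{at any other rung}.
\end{aligned}
\end{equation}
An ideal tetrahedron with angles $\alpha,\beta,\gamma$ has volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$, where $\Lambda(\theta)=-\int_0^\theta\log|2\sin x|\,dx$. Gu\'eritaud \cite{G} proved that, among all choices for which the angles \eqref{angles} are nonnegative, the total volume is largest at the complete hyperbolic structure. Hence:
\begin{enumerate}[(V1)]
\item If all the angles \eqref{angles} are nonnegative, then the sum of the volumes of the tetrahedra is at most $\vol(M_{A_a})$.
\end{enumerate}
We also use the upper bound from Futer's appendix to \cite{G},
\begin{equation}\label{vol-upper}
\vol(M_{A_a})<n\,v_8 .
\end{equation}

\section{Technical lemmas}\label{technical}

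Let $a=(a_1,\ldots,a_n)$ with $n$ even. We call the $j$-th fan \emph{long} if $a_j\geq3$. In that case we let $N_j$ be $a_j$ plus the number of its two neighbouring fans that are not long. If long fans exist, a \emph{gap} is a maximal nonempty run of consecutive fans that are not long, and its \emph{size} $m$ is its number of triangles. Summing over one period, we put
$$
B(a)=\sum_{\text{long fans}}\Big(1-\frac{0.9}{\sqrt{N_j}}\Big)
+\sum_{\substack{\text{gaps of}\\\text{size }m\geq2}}\Big(\frac14+0.171\,(m-2)\Big).
$$
If there is no long fan, we put $B(a)=0.171\,(a_1+\cdots+a_n)$.

\begin{theorem}\label{B}
For every such sequence $a$ we have
\begin{equation}\label{length-bound}
\ell(a)<\delta\,B(a)
\end{equation}
and
\begin{equation}\label{volume-bound}
\vol(M_{A_a})\geq v_8\,B(a).
\end{equation}
\end{theorem}

The proof rests on one lemma about distances and one about tetrahedra. For $z$ with $\Re z\in\frac12\Z$, let $r(z)$ be the Weil--Petersson length of the vertical ray from $z$ to $\infty$.

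\begin{lemma}\label{dist}
The following estimates hold.
\begin{enumerate}[(i)]
\item $r(i)=\delta/2$ and $r\big(\frac{1+i}2\big)<5\delta/8$.
\item $d(i,i+1)<0.171\,\delta$.
\item Let $N\geq2$, and let $z,z'\in(i+\Z)\cup(\frac{1+i}{2}+\Z)$ satisfy $|\Re z-\Re z'|\leq N$. Then
$$
d(z,z')<r(z)+r(z')-\frac{0.9\,\delta}{\sqrt N}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the length function of the curve that is pinched as $\Im z\to\infty$, and let $t$ be its twist field. At both $i$ and $\frac{1+i}2$ the torus is square. The curve is a side in the first case and a diagonal in the second, with traces $2\sqrt2$ and $4$. The corresponding values of $\lambda$ are
$$
\lambda_0=2\log(1+\sqrt2)=1.76274\ldots,\qquad
\lambda_1=2\log(2+\sqrt3)=2.63391\ldots.
$$
Put $\Delta=2\sqrt{2\pi\lambda_0}$.

We first bound $\|t\|$ by spreading the twist over a collar. Lift the curve to the imaginary axis of a half-plane with coordinate $\zeta$, and let $\theta=\arg\zeta$. By the collar lemma \cite{Bu}, the sector $\psi<\theta<\pi-\psi$ with $\tan\psi=\sinh(\lambda/2)$ projects to an embedded annulus. Let $f(\theta)$ increase from $0$ to $1$ across this sector, with $f'(\theta)=C^{-1}\sin^2\theta$. Since $\psi\leq\lambda/2$,
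$$
C=\int_\psi^{\pi-\psi}\sin^2\theta\,d\theta=\frac\pi2-\frac{2\psi-\sin2\psi}2\geq\frac\pi2\Big(1-\frac{\lambda^3}{6\pi}\Big).
$$
The maps $\zeta\mapsto\zeta e^{sf(\theta)}$ realize the twist flow. Their infinitesimal Beltrami differential has $|\mu|=f'/2$, so
$$
\|t\|^2\leq\frac\lambda4\int_\psi^{\pi-\psi}\frac{f'(\theta)^2}{\sin^2\theta}\,d\theta=\frac{\lambda}{4C}.
$$
We have $\lambda_0^3/6\pi<0.291$. Thus for $\lambda\leq\lambda_0$,
\begin{equation}\label{twist}
\|t\|^2\leq\frac{\lambda}{2\pi}\Big(1-0.291\,\frac{\lambda^3}{\lambda_0^3}\Big)^{-1}.
\end{equation}

The reflection in a vertical wall preserves $\lambda$, so $\nabla\lambda$ is tangent to the wall. Hence $\lambda$ decreases to $0$ as one goes up the wall, and arc length along it is $|d\lambda|/\|\nabla\lambda\|$. By (W4) we obtain Wolpert's bound \cite{W3}
\begin{equation}\label{r-upper}
r(z)\leq\sqrt{2\pi\lambda(z)}.
\end{equation}
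In the other direction, suppose that $\lambda(z)=\lambda_0x^2$ with $0<x\leq1$. We use (W4), \eqref{twist} and the inequality $\sqrt{1-u}\geq1-u/2-u^2/6$ for $0\leq u\leq0.3$. They give
\begin{equation}\label{r-lower}
2r(z)\geq\Delta x\int_0^1\sqrt{1-0.291y^6}\,dy
\geq\Delta x\Big(1-\frac{0.291}{14}-\frac{0.291^2}{78}\Big)>0.978\,\Delta x .
\end{equation}

The map $J$ exchanges the two halves of the imaginary axis, so $\delta=2r(i)$. Therefore
\begin{equation}\label{delta}
0.978\,\Delta<\delta\leq\Delta .
\end{equation}
Since $\lambda_1/\lambda_0<1.4943<(\frac54\cdot0.978)^2$, we get $2r(\frac{1+i}2)\leq\Delta\sqrt{\lambda_1/\lambda_0}<\frac54\delta$ from \eqref{r-upper}. This proves (i).

A level set $\lambda=c$ is an orbit of the twist flow, on which $T$ acts as a shift by time $c$. The reflection in a vertical wall reverses this orbit, and the product of the reflections in two adjacent vertical walls is $T^{\pm1}$. So the orbit meets consecutive vertical walls at times that differ by $c/2$. Take $c=\lambda_0x^2$ with $0<x\leq1$. By \eqref{twist}, the arc of the level set between two vertical walls at Euclidean distance at most $N$ has length at most
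\begin{equation}\label{arc}
Nc\sqrt{\frac{c}{2\pi\cdot0.709}}=\frac{\lambda_0}{4\pi\sqrt{0.709}}\,N\Delta x^3<\frac{N\Delta x^3}6 .
\end{equation}
With $N=x=1$ we find $d(i,i+1)<\Delta/6$, and (ii) follows from \eqref{delta}.

For (iii) take $x=\sqrt{2/N}$. Go up from $z$ to the level $\lambda_0x^2$, follow the level set, and come down to $z'$. By \eqref{r-lower} and \eqref{arc} this path is shorter than
$$
r(z)+r(z')-\Delta x\Big(0.978-\frac13\Big)<r(z)+r(z')-\frac{0.9\,\Delta}{\sqrt N}.
$$
Since $\Delta\geq\delta$, we are done.
\end{proof}

Let $\theta_k=\arctan k$. For $k\geq1$ let $V_k$ be the volume of the ideal tetrahedron with angles
$$
\theta_{k-1}+\theta_{k+1},\qquad2\theta_k-\theta_{k-1}-\theta_{k+1},\qquad\pi-2\theta_k .
$$
For $k=1$ these are $\arctan2$, $\arctan\frac12$ and $\frac\pi2$. The tetrahedron with angles $\frac\pi4,\frac\pi4,\frac\pi2$ has volume $G=v_8/4=0.91596\ldots$, Catalan's constant.

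\begin{lemma}\label{tet}
The following properties hold.
\begin{enumerate}[(i)]
\item If one angle $\pi-\theta$ of an ideal tetrahedron is fixed, the volume increases as the other two approach each other, and it is at most $\theta\log2$.
\item $0.22\,v_8<V_1<G$.
\item $2(V_1+\cdots+V_k)\geq v_8-4\log2\cdot\arctan(1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The volume in (i) is $\Lambda(\alpha)+\Lambda(\theta-\alpha)-\Lambda(\theta)$. Its derivative in $\alpha$ is $\log(\sin(\theta-\alpha)/\sin\alpha)$, which is positive for $\alpha<\theta/2$. The value at $\alpha=\theta/2$ is $\int_0^\theta\log(2\cos\frac x2)\,dx\leq\theta\log2$.

For the rest we use the Bloch--Wigner function $D$ (see \cite{Z}). For $z\in\HH$, $D(z)$ is the volume of the ideal tetrahedron whose angles are those of the triangle $0,1,z$. From its definition,
$$
V_1=D(i/2)=\sum_{j\geq0}\frac{(-1)^j}{2^{2j+1}(2j+1)^2}+\log2\cdot\arctan\frac12>\frac12-\frac1{72}+0.321,
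$$
which exceeds $0.807$ and hence $0.22\,v_8$. The inequality $V_1<G$ follows from (i).

If $z=k+i$, then $\arg z^2=\pi-2\theta_k$ and $\arg(z^2-1)=\pi-\theta_{k-1}-\theta_{k+1}$. So $V_k=D(z^2)$. The identities $D(z^2)=2D(z)+2D(-z)$ and $D(-z)=-D(1+z)$ give
$$
V_k=2D(k+i)-2D(k+1+i).
$$
As $D(1+i)=G$, the left side of (iii) equals $v_8-4D(k+1+i)$. The triangle $0,1,k+1+i$ has the angle $\pi-\arctan(1/k)$ at $1$, so (iii) follows from (i).
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\subsubsection{Proof of inequality \eqref{length-bound}}
We construct a periodic chain of points and apply \eqref{displacement}. The centres of two consecutive rungs are at distance $d(i,i+1)$. If there is no long fan, the chain of all these centres and Lemma~\ref{dist}~(ii) give the result.

Otherwise, consider a long fan. Move its vertex $p_j$ to $\infty$ by an element of $\GL$, so that its rungs are the lines $\Re z=0,1,\ldots,a_j$. The triangle of the strip next to the hinge $\Re z=0$ has vertices $-1,0,\infty$, and its other rung is $\{-1,0\}$. On this side of the fan we choose the point
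$$
z=\begin{cases}
i&\text{if the adjacent fan is long},\\
-1+i&\text{if the adjacent gap has size }1,\\
\frac{-1+i}{2}&\text{if the adjacent gap has size at least }2.
\end{cases}
$$
We choose $z'$ on the other side of the fan by the mirror image of this rule. Then $|\Re z-\Re z'|\leq N_j$. By Lemma~\ref{dist}~(i) and (iii),
$$
d(z,z')<\delta\Big(1-\frac{0.9}{\sqrt{N_j}}+\frac{e_j}{8}\Big),
$$
where $e_j$ is the number of sides on which the third case occurs.

In the first two cases, $z$ is the centre of the Farey edge joining the vertices of two successive long fans, and both fans choose this same point. In the third case, $z$ is the centre of the nearest of the $m-1$ rungs inside the gap. We cross the gap through the centres of these rungs, in $m-2$ steps of length $d(i,i+1)$. Together with the term $\delta/8$ at each of its ends, the gap contributes at most $\delta(\frac14+0.171(m-2))$. Summing over a period proves \eqref{length-bound}.

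\subsubsection{Proof of inequality \eqref{volume-bound}}
We attach an integer $h\geq0$ to each rung. On a hinge between two long fans put $h=0$, and on all other hinges put $h=1$. If the $j$-th fan has the values $h'$ and $h''$ on its first and last rung, give its rungs, in order, the values
$$
\min(h'+k,\;h''+a_j-k)\qquad(0\leq k\leq a_j).
$$
We apply (V1) with $w=2\theta_h$.

Along each fan $h$ is concave, and hence so is $w$. Thus the angles \eqref{angles} are nonnegative away from the hinges. A hinge with $h=0$ has two neighbours with $h=1$, so its angles are $0,0,\pi$. The neighbours of a hinge with $h=1$ have $h\in\{1,2\}$, and there are two possibilities:
\begin{enumerate}[(a)]
\item the two values are equal, the angles are $\frac\pi4,\frac\pi4,\frac\pi2$, and the volume is $G$;
\item the two values differ, the angles are $\arctan2,\arctan\frac12,\frac\pi2$, and the volume is $V_1$.
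\end{enumerate}
So all the angles are nonnegative. We record one more case:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item a rung with $h=2$ between two rungs with $h=1$ has the angles $\frac\pi2,\arctan\frac34,\arctan\frac43$, and its volume exceeds $V_1$ by Lemma~\ref{tet}~(i).
\end{enumerate}
If there is no long fan, every rung is of type (a), (b) or (c), and \eqref{volume-bound} follows from Lemma~\ref{tet}~(ii). Assume from now on that long fans exist. A rung with $h\geq1$ then either belongs to exactly one long fan or lies inside a gap.

Consider a long fan and write $N=N_j$. It has $N-1$ rungs with $h\geq1$, and their values are $\min(k,N-k)$ for $1\leq k\leq N-1$. We claim that their total volume is at least
\begin{equation}\label{fan}
v_8\Big(1-\frac{0.9}{\sqrt N}\Big),
\end{equation}
even if each hinge among them is counted with the volume $V_1$ only.

If $N=3$, neither of the two rungs is a hinge, and both have the angles $\frac\pi4,\frac\pi4,\frac\pi2$. The total is $v_8/2$, and $\frac12>1-0.9/\sqrt3$. If $N=4$, the two outer rungs are counted with $V_1$ and the middle one is of type (c). The total exceeds $0.66\,v_8$, which is enough.

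Let $N\geq5$. A rung which is not a hinge, and whose neighbours have the values $h-1$ and $h+1$, has volume $V_h$. At the one or two middle rungs the angle $\pi-2\theta_h$ is the same, while $\theta_{h-1}+\theta_{h+1}$ is replaced by $\theta_{h-1}+\theta_h$ or by $2\theta_{h-1}$. Both are smaller, and both are at least $\theta_h$ because $h\geq2$. By Lemma~\ref{tet}~(i) the volume is again at least $V_h$. With $k=\lfloor(N-1)/2\rfloor\geq2$, Lemma~\ref{tet}~(iii) now shows that the total is at least
$$
v_8\Big(1-\frac{\log2}{G}\arctan\frac1k\Big).
$$
We have $\log2/G<0.757$ and $N\leq2k+2$. Moreover $\sqrt{2k+2}\,\arctan(1/k)$ is less than $1.14$ for $k=2$ and less than $1$ for $k\geq3$. Since $0.757\cdot1.14<0.9$, the claim \eqref{fan} follows.

It remains to find the volume $v_8(\frac14+0.171(m-2))$ for each gap of size $m\geq2$. Its $m-1$ inner rungs are of type (a), (b) or (c). If $m\geq3$ they suffice, because
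$$
0.22\,(m-1)>\tfrac14+0.171\,(m-2).
$$
If $m=2$ and the gap consists of two fans, its inner rung is of type (a) and has volume $G=v_8/4$. If $m=2$ and the gap is a single fan, its inner rung is of type (c). The two hinges bounding it then have both neighbours with $h=2$, so they are of type (a), whereas we counted them with $V_1$ in \eqref{fan}. The available volume is at least $V_1+2(G-V_1)>G$. This proves \eqref{volume-bound}.
\qed

\medskip

Dividing \eqref{volume-bound} by \eqref{length-bound} we obtain

\begin{coro}\label{coro-vol}
For every hyperbolic $A\in\Gamma$ we have $\vol(M_A)/\ell(A)>v_8/\delta$.
\end{coro}

\section{Lengths of closed geodesics}\label{main}

We first treat the sequences with a single entry. The following limit is stated in \cite{BB}; we include a proof.

\begin{theorem}\label{lim}
For all $N\geq1$ we have $\ell(N)<\delta$, and
$$
\lim_{N\to\infty}\ell(N)=\delta .
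$$
\end{theorem}

\begin{proof}
The inequality follows from \eqref{single} and Lemma~\ref{dist}. Let $\gamma$ be the geodesic from $i$ to $i+N$. It does not enter any open disc $|z-k|<1$ with $k\in\Z$, since reflecting the part inside would give a second shortest path, contrary to (W1). Hence $\Im z\geq\sqrt3/2$ on $\gamma$.

Fix $Y>1$. On the strip $\sqrt3/2\leq\Im z\leq Y$ the metric is $T$-invariant, so it is bounded below by a positive multiple of the Euclidean metric. As $\gamma$ has length less than $\delta$, it contains a point $z$ with $\Im z=Y$ once $N$ is large.

Fold $\HH$ along the vertical walls onto the strip $0\leq\Re z\leq\frac12$. This preserves the lengths of paths. It sends both $i$ and $i+N$ to $i$, and it sends $z$ to a point $z'$ of the same height. By (W3),
$$
\ell(N)\geq2\,d(i,z')\geq2\,d(i,iY)-O(Y^{-3/2}).
$$
By (W1) the shortest path from $i$ to $iY$ is fixed by $z\mapsto-\bar z$, so it is the vertical segment. The right side therefore tends to $\delta$ as $Y\to\infty$.
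\end{proof}

We now compare the lengths attached to two different sequences. We say that $a=(a_1,\ldots,a_n)$ \emph{dominates} $b=(b_1,\ldots,b_m)$ if a cyclic shift of $a$ can be cut into $m$ consecutive blocks such that the sum of the $j$-th block is at least $b_j$ for every $j$. This holds for instance if $m=n$ and $a_j\geq b_j$ for all $j$.

\begin{theorem}\label{main-thm}
If $a$ dominates $b$ and is not a cyclic shift of $b$, then
$$
\ell(b)<\ell(a).
$$
\end{theorem}

\begin{proof}
We can pass from $a$ to $b$ by cyclic shifts, which do not change $\ell$, and by at least one step of the following two kinds: lowering an entry $a_1\geq2$ by $1$, and replacing two entries $a_1,a_2$ by their sum. So it is enough to prove that
\begin{equation}\label{lower}
\ell(a_1-1,a_2,\ldots,a_n)<\ell(a)\qquad(a_1\geq2)
\end{equation}
and
\begin{equation}\label{merge}
\ell(a_1+a_2,a_3,\ldots,a_n)<\ell(a)\qquad(n\geq2).
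\end{equation}

The two fixed points of $A_a$ have opposite signs. Hence every orbit of $A_a$ in $\HH$ has points on both sides of the imaginary axis. The axis of $A_a$ is connected and invariant, so it contains a point $z=iy$, and $\ell(a)=d(z,A_az)$. Since $J$ preserves the set $\Re z\geq0$, we have $\Re(A_az)\geq a_1$.

Let $\rho_0$ and $\rho_1$ be the reflections in the walls $\Re z=0$ and $\Re z=\frac12$, so that $T^{-1}=\rho_0\rho_1$. The first fixes $z$, and the wall of the second separates $z$ from $A_az$. By Lemma~\ref{fold},
$$
d(z,T^{-1}A_az)=d(z,\rho_1A_az)<d(z,A_az)=\ell(a).
$$
In view of \eqref{displacement}, this proves \eqref{lower}.

For \eqref{merge} put $u=A_{(a_2,\ldots,a_n)}z$, so that $A_az=T^{a_1}Ju$. We have $\Re u\geq a_2$, and hence $|Ju|<1$. On the other hand $|T^{-a_1}z|>1$. So the wall of $J$ separates these two points, and Lemma~\ref{fold} gives
$$
d(z,T^{a_1}u)=d(T^{-a_1}z,u)<d(T^{-a_1}z,Ju)=\ell(a).
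$$
Since $T^{a_1}u=A_{(a_1+a_2,a_3,\ldots,a_n)}z$, we obtain \eqref{merge} from \eqref{displacement}.
\end{proof}

We draw three consequences.

\begin{coro}\label{coro1}
Let $n$ be even. If $a$ is not one of $(1,1)$, $(2,1)$, $(1,2)$, then
$$
\ell(a)>\ell(2,1)>\ell(1,1)=2\,d(i,i+1).
$$
\end{coro}

\begin{proof}
Such a sequence dominates $(2,1)$, which dominates $(1,1)$. The equality is \eqref{single}.
\end{proof}

\begin{coro}\label{coro2}
For every sequence $a$ we have
$$
d(i,i+2)\,\tau(a)\leq\ell(a)<\delta\,\tau(a),
$$
with equality on the left if and only if all entries of $a$ are $2$.
\end{coro}

\begin{proof}
Take $k$ and $m$ as in Lemma~\ref{farey}. Every short block has sum at least $2$, so the $k$-fold repetition of $a$ dominates the sequence $(2,\ldots,2)$ with $m$ entries. Theorem~\ref{main-thm} gives $k\ell(a)\geq m\ell(2)$, with equality exactly when all entries of $a$ are $2$. By \eqref{single} this is the lower bound.

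For the upper bound, extend the path of $m$ edges in Lemma~\ref{farey} to a path invariant under $A_a^k$. The centres of two consecutive edges can be moved simultaneously to $i$ and $i+N$ for some $N\geq1$. By \eqref{single} and Theorem~\ref{lim} their distance is less than $\delta$. Hence $k\ell(a)<m\delta$.
\end{proof}

\begin{coro}\label{coro3}
There is no infinite list of sequences, no two of which are cyclic shifts of each other, along which $\ell$ is nonincreasing.
\end{coro}

\begin{proof}
By Higman's lemma \cite{H}, any infinite list of finite sequences of positive integers contains a term $b$ and a later term $a$ such that some subsequence of $a$ is entrywise at least $b$. Then $a$ dominates $b$, and so $\ell(a)>\ell(b)$.
\end{proof}

We can now collect the statements of the introduction. For even $n$, the matrix $A_a$ has trace $3$ only for $a=(1,1)$, and trace $4$ only for $a=(2,1)$ or $(1,2)$. So Corollary~\ref{coro1} gives Theorem~\ref{thm-systole}. Theorem~\ref{thm-bounds} consists of Corollaries~\ref{coro-vol} and~\ref{coro2}. Corollary~\ref{coro3} gives Corollary~\ref{coro-intro}, since a conjugacy class of $\GL$ contains at most two conjugacy classes of $\Gamma$.

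Finally, $A_N=A_{(N,N)}$. We have $\ell(A_N)\to2\delta$ by Theorem~\ref{lim}, and $\tau(A_N)=2$ for $N\geq2$ by Lemma~\ref{farey}. By Corollary~\ref{coro-vol} and \eqref{vol-upper},
$$
\frac{v_8}{\delta}<\frac{\vol(M_{A_N})}{\ell(A_N)}<\frac{2v_8}{\ell(A_N)},
$$
and Theorem~\ref{thm-limit} follows.

\begin{remark}
The once-punctured torus and the four-punctured sphere cover the orbifold of signature $(2,2,2,\infty)$ with degrees $2$ and $4$, and this identifies their Teichm\"uller spaces. All the results therefore hold for the four-punctured sphere, with lengths multiplied by $\sqrt2$ and volumes by $2$.
\end{remark}

\end{document}
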